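# An asymptotic minimax theorem for one-sided cycles on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lins proved that in an Eulerian graph on the projective plane, the maximum number ν of edge-disjoint one-sided cycles equals the minimum number τ of edges meeting them all. The equality extends to the Klein bottle and fails on every other non-orientable surface. We prove that on the surface with g crosscaps, ν differs from the fractional transversal number τ\* by O(√(gτ\*) log(τ\*+2)), whatever the size of the graph. It follows that the worst ratio τ/ν for large ν is exactly the worst ratio τ/τ\*, which is Θ(log(g+1)).

## 1. Introduction

Let N_g be the sphere with g ≥ 1 crosscaps. Graphs may have loops and parallel edges, and embeddings need not be cellular. A graph is *Eulerian* if all its degrees are even. A closed curve is *one-sided* if it reverses orientation. Every one-sided closed walk contains a one-sided cycle.

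For a graph G embedded in N_g, we use three parameters:

- ν is the maximum number of edge-disjoint one-sided cycles.
- τ is the minimum number of edges meeting all one-sided cycles.
- τ\* is the minimum total of nonnegative edge lengths that give every one-sided cycle length at least 1.

By linear programming duality, τ\* is also the maximum value of a fractional packing of one-sided cycles. Thus ν ≤ τ\* ≤ τ. All implicit constants below are absolute.

### Previous results

Theorem 4.5 of Lins's thesis [14] states that ν = τ for Eulerian graphs on N_1, and Section 5.D asks how far this extends. Schrijver [18] proved the equality on N_2. Geelen and Guenin [7] generalized both results to odd cycles in Eulerian signed graphs with no odd-K₅ minor.

This obstruction already occurs on N_3. Give the vertices 0,…,4 of K₅ the rotations (1432), (0234), (0413), (0214), (0312), and twist every edge. The faces are 0124, 0142, 032132 and 034134, so the surface is N_3. The one-sided cycles are the odd cycles, and

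ν = 2, τ\* = 10/3, τ = 4.

The results I know of that apply in higher genus give weaker conclusions:

- The homotopic circulation theorem of de Graaf and Schrijver [8] produces fractional packings.
- Kawarabayashi and Kobayashi [11] bound the transversal number of odd cycles by a function of the packing number in 4-edge-connected graphs.
- Huang, Mari, Mathieu and Vygen [10] and Schlomberg, Thiele and Vygen [17] round fractional cycle packings with a multiplicative loss O(g² log g), on orientable surfaces.
- The Erdős–Pósa theorem of Conforti et al. [3] allows non-orientable surfaces, but concerns two-sided cycles.

### New results

**Theorem 1.** There is an absolute constant C such that every Eulerian graph embedded in N_g satisfies

$$\tau^*-C\sqrt{g\tau^*}\,\log(\tau^*+2)\ \le\ \nu\ \le\ \tau^*.$$

Thus ν = (1−o(1))τ\* on every fixed surface as τ\* → ∞. The same holds for varying g whenever τ\*/(g log²(2g)) → ∞.

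Let ρ_g be the supremum of τ/τ\* over all graphs on N_g that have a one-sided cycle.

**Theorem 2.**

(a) For 0 < δ ≤ 1, every Eulerian graph on N_g satisfies

$$\tau\le(1+\delta)\rho_g\,\nu+O\big(\rho_g\,g\,\delta^{-2}\log^2(2g/\delta)\big).$$

(b) The coefficient ρ_g is optimal:

$$\lim_{n\to\infty}\ \sup\{\tau/\nu:\ G\text{ Eulerian on }N_g,\ \nu\ge n\}=\rho_g.$$

(c) ρ_g = Θ(log(g+1)). In particular, Eulerian graphs on N_g satisfy τ = O(ν log(g+1) + g log³(g+1)).

Part (c) follows by standard arguments from known results. The main new content is Theorem 1.

Doubling every edge gives the same bounds for half-integral packings in arbitrary graphs on N_g. This extends Corollary 4.5 of [14].

The Eulerian hypothesis in Theorem 1 is necessary: cubic graphs on N_1 have ν ≤ 1 and unbounded τ\*. An error term is also necessary for every g ≥ 3. Indeed, ⌊g/3⌋ disjoint copies of the K₅ above have τ\* = Θ(g) and τ\*−ν = Θ(g). In this range Theorem 1 is sharp up to the logarithm. I do not know whether τ\*−ν is bounded for each fixed g ≥ 3.

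### Method

We cut the surface into discs and annuli along a shortest possible graph. We then sample cycles from an optimal fractional packing, controlling only their loads on cuts. Finally we reroute them inside the pieces by the theorems of Okamura and Seymour [15] and van Hoesel and Schrijver [9].

We borrow the ideas of shortest cut graphs [5], randomized rounding [16], sensitivities [12], counting edges in small cuts [2], and pairing odd boundary vertices [6].

## 2. Cutting the surface

It suffices to prove Theorem 1 for connected, cellularly embedded graphs with τ\* > 0. To see this, cap off a regular neighbourhood of each component with discs. This preserves one-sidedness, and the Euler genera of the resulting surfaces sum to at most g. Components on orientable surfaces contribute nothing. The bounds for the others combine by Cauchy–Schwarz.

Fix such an Eulerian graph G on S = N_g. All auxiliary curves are piecewise linear and in general position. The *length* of a curve is its number of crossings with G.

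Call a graph K drawn in S *admissible* if every component of S∖K is an open disc or an open annulus. These components are its *cells*. The dual of G is admissible. Adding a simple arc across a cell preserves admissibility.

Deleting the interior of an edge also preserves admissibility in each of the following cases, and we then call the edge *removable*:

- Its two sides lie on different cells, at least one of which is a disc.
- Its two sides lie on one disc, whose boundary traverses the edge in opposite directions. Here the deletion creates an annulus.

Choose an admissible K of minimum total length. Subject to that, minimize |V(K)|+|E(K)|. The points of K∩G are *gates*, and we subdivide G at them.

Cutting along K turns each cell into a compact disc or annulus A, containing a part H_A of G. Each edge of K gives two *sides*, which are open intervals in the cell boundaries. Each gate gives two *ports*. Ports have degree 1 in H_A, and all other vertices have even degree.

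**Lemma 3.** The graph K has no isolated vertices and at most 4g edges. For each cell A, the set H_A∪∂A is connected and every boundary circle contains a port.

*Proof.* Isolated vertices and pendant edges could be deleted, and vertices of degree 2 could be suppressed. So each component of K is a single loop or has minimum degree at least 3.

No edge is removable, so if some cell is a disc, it is the only cell. Euler's formula gives |E(K)|−|V(K)| ≤ g−1. Hence the components that are not single loops have at most 3(g−1) edges in total.

At most g components are one-sided loops. A two-sided loop component between different cells could be deleted. If it has the same cell on both sides, it is all of K. This proves the edge bound.

There is at least one gate, since G has a one-sided cycle and the cells are orientable. As G is connected, every component of H_A contains a port. The second assertion can therefore fail only if A is an annulus containing a core circle disjoint from G. That circle bounds a disc in a face of G. Deleting the part of K inside this disc contradicts minimality. ∎

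Let Ã be the universal cover of a cell A. A *cut* is a pair c = (x,y) of distinct points on lifted sides of Ã, neither of them a port. Its *capacity* d(c) is the minimum length of an x–y path in Ã. The cut is *trivial* if x and y lie on the same lifted side.

**Lemma 4.** The capacity of a trivial cut is the number of ports between its ends.

*Proof.* The upper bound is clear. Let D be the projection to A of a shortest path for the cut, and let J be the segment of the side between its ends.

The component of A∖D containing the interior of J has no other points of ∂A. Otherwise a path to such a point would lift to a path disjoint from the lift of D, although their ends alternate on the boundary of Ã.

Draw A in the sphere. That component gives a face of the connected plane graph D∪J. This graph is Eulerian and hence bridgeless, so the boundary walk of the face uses each edge at most once.

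Push the part of this walk other than J slightly into the face. We obtain a simple arc α, no longer than D, that bounds a disc with J. Now J is removable in K∪α. By minimality, J is no longer than α. ∎

The gates divide each edge of K into *gaps*. The *scale* s(z) of a gap z is the least capacity of a nontrivial cut with an end over z, on either side. For a boundary point x over z, put s(x) = s(z). Three properties are immediate:

- Scales of consecutive gaps differ by at most 1.
- The first and last gaps of an edge have scale 0, as a cut around the corner shows.
- s(x), s(y) ≤ d(x,y) for every nontrivial cut (x,y).

The next lemma says that few gaps have small scale.

**Lemma 5.** For each r ≥ 1 there is a set Z_r ⊆ K containing all gaps of scale at most r and their adjacent gates, such that Z_r meets each edge in at most eight intervals, each with O(r) gates.

*Proof.* Fix an edge e with sides P and P′, and let A be the cell on side P. Measure distance along e by the number of gates.

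Suppose that x₁,…,x₄ ∈ P are ends of nontrivial cuts of capacity at most r, and that they are at distance more than 10r from each other and from the ends of e. We derive a contradiction. The lemma then follows by taking a maximal such family on each side, and intervals around these points and the two ends of e.

Let D_i be the projection of a shortest path for the i-th cut, running from x_i to y_i. We may assume that all these ends are distinct points of K. Let α_i ⊆ D_i be a simple x_i–y_i arc.

If we add to K disjoint arcs of total length at most 3r, then by minimality no edge of length more than 3r becomes removable. This has the following consequence.

(∗) *If an added arc ends at x_i and has different cells on its two sides, one of them a disc, then another end of an added arc lies on e within distance 3r of x_i.*

Otherwise the two pieces of e at x_i both have length more than 3r. Their P-sides lie on a disc B and on another cell B′, while their P′-sides lie on a single cell B″. If B″ ≠ B, the piece bordering B is removable. If B″ = B, the other piece is removable. This proves (∗).

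*Step 1: the D_i are disjoint.* Otherwise D_i∪D_j contains a simple x_i–x_j arc of length at most 2r. This arc cuts off a disc, contradicting (∗).

*Step 2: at most one y_i lies on the boundary circle containing P.* For such an i, the arc α_i cuts off a disc B. By (∗), y_i lies on e within distance 3r of x_i.

Suppose y_i ∈ P′. The boundary of B follows P from x_i to one end of e. Let f be the edge of K∪α_i at that end of e. Its length is more than 7r. If its P′-side is not on B, then f is removable. If its P′-side is on B, that side is traversed from the end of e towards y_i, so again f is removable. Both cases are impossible.

Hence y_i ∈ P. Since the cut is nontrivial, A is an annulus and D_i∪P[x_i,y_i] is a non-contractible closed curve. It therefore meets every path between the two boundary circles.

Two such curves would be disjoint, by Step 1 and the spacing of the x_i. But we could start at the other circle, walk until we first meet one of them, and follow it to P. This path would miss the second curve, a contradiction.

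*Step 3.* We may now assume that y₁, y₂, y₃ lie on the other boundary circle, and that x₁, x₂, x₃ occur in this order on e. Any two of the arcs α_i, α_j cut A into two discs. By (∗), y_i or y_j lies on e within distance 3r of x_i.

Let {i,j,l} = {1,2,3}. If y_i is not that close to x_i, then both y_j and y_l are. Neither is then close to x_j, which contradicts the statement for the pair j,l. So each y_i lies on P′ within distance 3r of x_i.

Add all three arcs. One resulting disc has boundary P[x₁,x₂], α₂, P′[y₂,y₁], α₁. It traverses a piece of e of length more than 4r in opposite directions. That piece is removable, the final contradiction. ∎

## 3. Strands and routing

A *strand* is a path between ports of a cell, taken up to homotopy in the cell. For a cut c = (x,y), let a_c(σ) be the number of lifts of the strand σ whose ends separate x from y on the boundary circle of Ã. For an annulus, this circle includes the two ends of the strip. Put a_c(σ) = 0 for strands in other cells.

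Sliding an end of σ along its side changes a_c(σ) only when the end passes the projection of x or y. Each such passage changes it by at most 1.

For an annulus, write Ã = ℝ×[0,1], with deck translation by 1. We use the same letter for a boundary point and its real coordinate. A strand is *through* if it joins the two boundary circles, and *returning* otherwise. If a lift has ends p and q, its *span* is t = q−p. For through strands we take p on the lower line.

For a through strand, with x on the lower line and y on the upper line,

$$a_c(\sigma)=|n|,\qquad n=\lfloor x-p\rfloor-\lfloor y-q\rfloor,\qquad |n-(x-y+t)|<1.\tag{1}$$

If x and y are on the same line, a_c counts the lifted ends of the through strand between them. For a returning strand, a_c counts the lifts whose boundary interval contains exactly one of x and y.

Let θ_A be the indicator function of the through strands of A. Suppose |x−y| > 4, and let y′ be the translate of y by one unit towards x. The descriptions above give

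$$a_{(x,y)}(\sigma)=a_{(x,y')}(\sigma)+\theta_A(\sigma)\qquad\text{whenever }|t|<3.\tag{2}$$

We use the following published result.

**Routing theorem** ([15] for discs, [9] for annuli). *Let H be a graph in a disc or annulus A that meets ∂A only in vertices, at least one on each circle, with H∪∂A connected. Take a family of strands between these vertices such that, at every vertex, the degree plus the number of strand ends is even. If Σ_σ a_c(σ) is at most the capacity of c in H for every cut c, then H has pairwise edge-disjoint walks joining the ends of the strands.*

To match the usual formulation, add the boundary segments as edges, each with a demand along it. Every cut gains two units of capacity and at most two units of demand. In a solution, each new demand can be exchanged onto its own edge. The minimum intersection number used in [9] equals a_c(σ), as one sees by taking geodesics in a hyperbolic annulus with convex boundary.

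A *tour* is a cyclic sequence of oriented strands in which each strand ends at one port of a gate and the next starts at the other port. It defines a closed curve crossing K at these gates. Its one-sidedness is unchanged when a crossing slides along an edge of K. It is also unchanged when a strand is replaced by another with the same ends, since cells are orientable.

Functions on strands extend additively to tours. For a family 𝒴 of tours, write Y(f) = Σ_{T∈𝒴} f(T).

**Lemma 6.** Let 0 < ε < 1. Let 𝒴 be a family of one-sided tours that together cross each gate at most once, with all spans in (−3,3). Suppose Y(a_c) ≤ (1−ε)d(c) for every nontrivial cut c. Then ν ≥ |𝒴| − O(g/ε).

*Proof.* Whenever the boundary interval between two consecutive ports contains a gap of scale at most 8/ε, join these ports by eight new edges drawn close to that interval. By Lemmas 3 and 5, this adds O(g/ε) edges. Degree parities are unchanged. Let d′ denote the new capacities.

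Ignore cuts whose ends lie in one port-free interval of ∂Ã, since they separate no strand. Every other nontrivial cut satisfies

$$d'(c)\ge Y(a_c)+8.\tag{3}$$

For d(c) ≥ 8/ε this follows from the hypothesis. For smaller d(c) it follows from the new edges.

In each cell we now add dummy strands so that every port is the end of exactly one strand. This gives the parity condition. By Lemma 4 it also gives the cut condition for trivial cuts. The number of unused ports in a cell is even, because the ports are exactly its odd vertices.

*Case 1: each boundary circle has an even number of unused ports.* Pair them consecutively along disjoint boundary intervals. These dummies add at most 2 to any cut, so (3) suffices.

*Case 2: both circles have an odd number, and there is a through strand.* Abandon one through strand and apply Case 1. This happens at most once per cell, hence O(g) times.

*Case 3: both circles have an odd number, and there is no through strand.* Each circle then has an odd number of ports. So every closed curve winding once around the annulus has odd length. In this case all lengths refer to the enlarged graph.

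Let γ be a shortest path between the circles, chosen simple. Join one unused port on each circle by a dummy that avoids γ, and pair the other unused ports as in Case 1. If m(c) lifts of γ separate the ends of c, the dummies contribute at most m(c)+3 to c. It remains to show that the cuts in (3) satisfy

$$d'(c)\ge Y(a_c)+m(c)+3.\tag{4}$$

We use induction on m(c). For m(c) ≤ 5, apply (3).

Otherwise, a shortest path from x to y has a subpath W from one separating lift of γ to the next. The projection of W, together with the segment of γ between its ends, winds once. That segment is no longer than W, by the choice of γ. By parity it is strictly shorter.

Replace W by the segment and translate the rest of the path back by one period. This gives a cut c′ = (x,y′) with m(c′) = m(c)−1 and d′(c′) ≤ d′(c)−1.

We also have Y(a_{c′}) = Y(a_c), because all strands are returning. This is immediate if x and y are on opposite lines. If they are on the same line, then |x−y| > 5 and (2) applies. The cut c′ is again covered by (3), so (4) follows by induction.

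Apply the routing theorem in every cell. Discard the tours that have an abandoned strand or whose walks use a new edge. There are O(g/ε) of these. The remaining tours become edge-disjoint one-sided closed walks in G. ∎

## 4. Preparing a fractional packing

Put k = τ\* ≥ 1. Fix 0 < ε ≤ 1/7, and let R = 4k/ε. The next lemma removes all dependence on the size of G.

**Lemma 7.** There are an integer Q ≥ 1, coordinates on the annuli, and a multiset 𝒳 of kQ one-sided tours with the following properties. Give each tour and each of its strands weight 1/Q, and write X(f) = Q⁻¹ Σ_{T∈𝒳} f(T).

1. Each gate is crossed with total weight at most 1, and only O(gR) gates are crossed.
2. All spans lie in (−3,3), and remain there however the ends slide along their sides.
3. X(a_c) ≤ (1+ε)d(c) for every nontrivial cut c.

*Proof.* Take a rational optimal fractional packing, written as kQ cycles of weight 1/Q. Each cycle is one-sided, so it crosses K and defines a tour. Every lift counted by a_c meets every path joining the ends of c. Hence X(a_c) ≤ d(c). Returning strands are simple paths, so their spans lie in (−1,1).

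*Equalizing spans.* Suppose two through strands of one annulus have spans with t−t′ ≥ 2. Keep their ends in A, but change their spans to t−1 and t′+1.

Cuts with both ends on one line are unaffected. For any other cut, the integers in (1) satisfy n > n′, so

|n−1| + |n′+1| ≤ |n| + |n′|.

Thus no X(a_c) increases. The sum of the squared spans drops by at least 2, so the process terminates.

After a shear of the coordinates, all through spans lie in (−1,1) as well. A lifted side is an open interval of width at most 1, so property 2 holds from now on.

*Shortening tours.* Call a maximal run of consecutive gates outside Z_R, on one edge of K, a *wide run*. There are O(g) wide runs.

If a tour crosses a wide run twice in the same direction, slide one of these crossings to the other. The tour splits into two tours, exactly one of which is one-sided. Keep that one. Repeat until every tour crosses every wide run at most twice.

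Each wide run now has at most 2kQ crossings, and no more than it had originally. Slide them to the first gates of the run, filling each gate with Q crossings before using the next. This uses at most ⌈2k⌉ gates per run. Since Z_R has O(gR) gates, property 1 follows.

Every surviving strand comes from a strand present before the shortening, with each end either fixed or moved within one wide run. Let c = (x,y) be nontrivial. The ends moved past x have total weight at most 2k, and likewise for y. Such ends exist only if s(x) > R or s(y) > R, and then d(c) > R. So X(a_c) either does not increase, or increases by at most 4k = εR < εd(c). ∎

## 5. Rounding

Call a nontrivial cut *near* if its cell is a disc or |x−y| ≤ 4. Orient each edge of K. We define *tests* f, which are functions on oriented strands, with *budgets* β_f:

- For a near cut c = (x,y), take f = a_c and β_f = X(a_c)+s(x)+s(y).
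- For an annulus A, take f = θ_A and β_f = X(θ_A).
- For a nonempty run I of consecutive gates followed by the gap z, take f = b_I and β_f = |I|+s(z). Here b_I indicates that the strand starts at a gate of I.

In an annulus, translate each near cut so that x ∈ [0,1). By property 2, every lift counted by a_c then has both ends in (−7,8). So every test has value at most 15 on each strand of 𝒳.

Discard the tests that vanish on all strands of 𝒳. Among tests that agree on all these strands, keep one of least budget. By property 1, the number M of remaining tests is O((gR)²). Their budgets are positive.

For T ∈ 𝒳, put η(T) = max_f f(T)/β_f.

**Lemma 8.** Q⁻¹ Σ_{T∈𝒳} min(1,η(T)) = O(g log R).

*Proof.* For a strand σ of 𝒳, let μ(σ) be the least budget of a test that is positive on σ. We claim that for r ≥ 1, the strands with μ(σ) ≤ r have total weight O(gr).

The strands with an end over Z_r have weight O(gr). They include all strands detected by a test b_I of budget at most r, since the gap after each gate of I has scale at most |I|+s(z) ≤ r. The tests θ_A of budget at most r detect weight at most r per annulus.

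It remains to treat the cut tests. Call the components of the sides outside Z_r *blocks*. There are O(g) of them. Form an auxiliary weighted graph as follows. Its vertices are the lifted blocks, restricted in each annulus to those meeting (−7,8). Its edges are the lifts of the remaining strands, restricted in each annulus to those with both ends in (−7,8). This graph has O(g) vertices.

A cut test of budget at most r has both ends over Z_r, so it splits no block. It therefore defines an edge cut of weight at most r in the auxiliary graph. This edge cut contains a lift of every remaining strand that the test detects.

In a weighted graph with v vertices, the edges lying in cuts of weight at most r have total weight at most (v−1)r. Indeed, delete these cuts one at a time. Each deletion that removes an edge removes weight at most r and increases the number of components. This proves the claim.

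Now

$$\min(1,\eta(T))\le15\sum_{\sigma\in T}\min(1,1/\mu(\sigma)).$$

Sum this over 𝒳 with weights 1/Q. By the claim, the range μ ≤ 1 contributes O(g), and so does each range 2^{j−1} < μ ≤ 2^j with 1 ≤ j ≤ ⌈log₂R⌉. The range μ > R contributes O(g), because all strands together have weight O(gR). ∎

### Proof of Theorem 1

*Sampling.* Put L = ε⁻¹ ln(4M). Form 𝒴 by choosing each T ∈ 𝒳 independently with probability

$$p_T=(1-7\varepsilon)\,Q^{-1}e^{-L\eta(T)}.$$

Fix a test f, and let u_T = Lf(T)/β_f. Then 0 ≤ u_T ≤ Lη(T). Since e^u−1 ≤ ue^u,

$$\mathbb E\,e^{LY(f)/\beta_f}\le\exp\Big(\sum_Tp_T(e^{u_T}-1)\Big)\le\exp\big((1-7\varepsilon)LX(f)/\beta_f\big).$$

By Markov's inequality, the bound

$$Y(f)\le(1-7\varepsilon)X(f)+\varepsilon\beta_f\tag{5}$$

fails with probability at most e^{−εL} = 1/(4M). So with probability at least 3/4 it holds for all retained tests, and hence also for the discarded ones.

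Since e^{−Lη} ≥ 1−L·min(1,η), Lemma 8 gives

𝔼|𝒴| ≥ k − 7εk − O(Lg log R).

The variance of |𝒴| is at most k. By Chebyshev's inequality, |𝒴| ≥ 𝔼|𝒴|−2√k with probability at least 3/4. We can therefore fix 𝒴 that satisfies (5) for all tests and has

$$|\mathcal Y|\ge k-O\big(\varepsilon k+\sqrt k+\varepsilon^{-1}g\log^2(gR)\big).\tag{6}$$

By (5), every annulus satisfies Y(θ_A) ≤ (1−6ε)X(θ_A), and every near cut satisfies

$$Y(a_c)\le(1-6\varepsilon)X(a_c)+\varepsilon\big(s(x)+s(y)\big).\tag{7}$$

For any other nontrivial cut, repeated use of (2) writes a_c = a_{c′}+jθ_A on our strands. Here j ≥ 1, and c′ is a near cut with ends over the same gaps. Hence (7) holds for all nontrivial cuts.

*Moving the crossings to distinct gates.* Since X(b_I) ≤ |I|, inequality (5) gives

$$Y(b_I)\le|I|+\varepsilon s(z)\tag{8}$$

for every run I followed by a gap z.

Process the gates of each edge of K in order. At each gate, add its crossings to a queue. Then, if the queue is nonempty, place one queued crossing at this gate.

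The number of crossings carried over a gap z is the maximum of 0 and the numbers Y(b_I)−|I|, over the runs I ending just before z. By (8) it is at most εs(z). The last gap has scale 0, so the queue ends empty. Thus all crossings are moved to distinct gates.

This sliding increases Y(a_c) by at most ε(s(x)+s(y)). By (7) and Lemma 7, every nontrivial cut now satisfies

$$Y(a_c)\le(1-6\varepsilon)(1+\varepsilon)d(c)+4\varepsilon d(c)\le(1-\varepsilon)d(c).$$

The spans still lie in (−3,3), so Lemma 6 applies. With (6) it gives

$$\nu\ge k-O\big(\varepsilon k+\sqrt k+\varepsilon^{-1}g\log^2(4gk/\varepsilon)\big).\tag{9}$$

*Choosing ε.* Take ε = √(g/k) ln(k+2). If this exceeds 1/7, the lower bound in Theorem 1 is negative for C ≥ 7, and there is nothing to prove. Otherwise g ≤ k and 1/ε ≤ √k. The error in (9) is then O(√(gk) log(k+2)). ∎

## 6. Proof of Theorem 2

**(a)** Let k₀ = C′gδ⁻² log²(2g/δ), where C′ is a sufficiently large absolute constant. If τ\* ≥ k₀, Theorem 1 gives ν ≥ (1−δ/2)τ\*, and so τ\* ≤ (1+δ)ν. In all cases, therefore, τ\* ≤ (1+δ)ν+k₀. Now use τ ≤ ρ_g τ\*.

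**(b)** Part (a) gives the upper bound, since ρ_g is finite by (c). For the lower bound, take any graph on N_g with a one-sided cycle, and replace each edge by 2n parallel copies. The result is Eulerian and has ν ≥ n. Both τ and τ\* are multiplied by 2n. Since ν ≤ τ\*, its ratio τ/ν is at least the ratio τ/τ\* of the original graph.

**(c)** For the upper bound we use a theorem of Lee and Sidiropoulos [13]; see also [1]. *Given Δ > 0 and a graph of orientable genus h with nonnegative edge lengths ℓ, there is a random partition of the vertices into sets of diameter at most Δ that separates the ends of each edge e with probability O(log(h+2))·ℓ(e)/Δ.*

Lift G and an optimal fractional transversal ℓ to the orientable double cover of N_g, which has genus g−1. The total length is 2τ\*. The two lifts of any vertex are at distance at least 1, since a path between them projects to a one-sided closed walk.

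With Δ = 1/2, some partition cuts O(τ\* log(g+1)) edges and separates the two lifts of every vertex. Every one-sided cycle lifts to a path between such a pair. So the projections of the cut edges meet all one-sided cycles, and ρ_g = O(log(g+1)).

For the lower bound we may assume that g is large, since ρ_g ≥ 1. By Erdős and Sachs [4], there is a connected 4-regular graph with n ≤ g−1 vertices and girth γ = Ω(log g). It has m = 2n edges.

Its cut space over GF(2) has 2^{m−n+1} > 2^{m/2} cosets. There are at most 2^{0.47m} edge sets of size at most m/10. So we can choose an edge set F whose coset contains no such set.

Choose arbitrary rotations and twist exactly the edges of F. The one-sided cycles are then those meeting F in an odd number of edges. The surface is non-orientable, with at most m−n+1 ≤ g crosscaps. Add crosscaps inside a face to obtain N_g.

If an edge set B meets all one-sided cycles, then F∖B is a cut of G−B. Hence B contains a member of the coset of F, and τ > m/10. Giving every edge length 1/γ shows that τ\* ≤ m/γ. Therefore ρ_g ≥ γ/10 = Ω(log g). ∎
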